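# Convergence of modified similarity renormalization. Light-front QED beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modified similarity renormalization (MSR) removes particle-number-changing interactions by a flow equation. For light-front QED it has been worked out only in low orders of perturbation theory. We prove that, with fixed cutoffs, a photon mass and weak coupling, the exact flow converges in operator norm on all Fock sectors, including energies above production thresholds. Its perturbation series converges uniformly in the flow parameter $l$. The rate is $l^{-1/2}$, and it is optimal when particles are produced. For a flow with two blocks we also prove, at any coupling, that states far enough below the eliminated block decouple exponentially, however closely their levels are spaced.

## 1. Motivation

Does the flow in particle number space have an end point?

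MSR [1,2] uses Wegner's equation [3],
$$H'(l)=[\eta,H(l)],\qquad \eta=[H_d,H_r].\tag{1}$$
Here $H_d$ is the number-conserving part of $H(l)$, $H_r$ is the rest, and a prime means $d/dl$. Thus $H(l)=UHU^{-1}$, with $H=H(0)$, $U'=\eta U$ and $U(0)=1$. Gubankova [1] computed the limit $l\to\infty$ to second order and proposed that it decouples the Fock sectors in general.

**Problem**

1. The sectors have overlapping continuous spectra, so no gap forces $H_r$ to decay.
2. The usual argument, that $\mathrm{Tr}\,H_r^2$ decreases, is unavailable because this trace is infinite.
3. The scale $l^{-1/2}$ eventually falls below every binding energy.

**Known results**

1. Trace arguments give monotonicity for matrices and two-body potentials [3–5].
2. Other generators converge for discrete band matrices [6].
3. Related double bracket flows converge for Hilbert–Schmidt operators [7] and for quadratic boson Hamiltonians [8].

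None of these covers an interacting field theory with continuous spectrum.

**The way out** is to rewrite (1) as a heat equation in light-front time and use scattering estimates in place of a gap. This gives Theorem 1 in Section 3. A separate argument gives Theorem 2, on bound states, in Section 4.

## 2. Flow in particle number and heat flow in time (compared)

### I. Idea

**Aim.** Obtain estimates for (1) that are uniform in $l$.

**Choice.** Hold the Hamiltonian fixed and let the particle number $N$ flow. Write $H=u_0Du_0^{-1}$, where $D$ is bounded and $\|e^{itD}\|\le2$ for real $t$. We do not require $D$ to be Hermitian, so that the charge may be complex. Put
$$u=Uu_0,\qquad \zeta_\theta=e^{i\theta N},\qquad z_\theta=u^{-1}\zeta_\theta u,\qquad r=u^{-1}H_ru,\qquad \delta A=i[D,A].$$
The symbol $\oint$ denotes the average over an angle. Norms of $\theta$-dependent operators include the supremum over $\theta$.

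### II. Technique

Since $H_d=\oint\zeta_{-\varphi}H(l)\zeta_\varphi$, the flow is equivalent to
$$r=i\oint z_{-\varphi}\,\delta z_\varphi,\qquad z'=-[[D,r],z],\qquad u'=u[D,r].\tag{2}$$
The first two equations form a closed polynomial ODE for $z$.

Because $z$ commutes with $D-r$, we have $[D,[D,z]]=[[D,r],z]+[r,[r,z]]$. Hence
$$z'=\delta^2z+\mathcal B(\delta z),\qquad \mathcal B(Y)_\theta=-irY_\theta-(\delta z_\theta)\oint z_{-\varphi}Y_\varphi .\tag{3}$$
This is an operator analogue of the harmonic map heat flow. It will matter that $\mathcal B$ multiplies its argument only from the left.

The heat semigroup is a Gaussian average over time:
$$T_lA=e^{l\delta^2}A=\int h_l(t)\,e^{itD}Ae^{-itD}dt,\qquad h_l(t)=(4\pi l)^{-1/2}e^{-t^2/4l}.$$
For $q\ge2$ set $\nu=1/(2q)$ and
$$|A|_q=\sup_{\|\psi\|=1}\Big(\int\|Ae^{-itD}\psi\|^qdt\Big)^{1/q}.$$
For $q=2$ this is Kato's smoothness norm [9]. It satisfies
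$$|BA|_q\le\|B\|\,|A|_q,\qquad |A|_q\le C\|A\|^{1-2/q}|A|_2^{2/q}.\tag{4}$$
The map $\delta T_l$ is the same average with weight $-\partial_th_l$. The Hölder and Minkowski inequalities therefore give
$$\begin{aligned}
\|T_lA\|&\le Cl^{-\nu}|A|_q, &\qquad \|\delta T_lA\|&\le Cl^{-1/2-\nu}|A|_q,\\
|\delta T_lA|_q&\le Cl^{-1/2}|A|_q, & \|\delta T_lA\|&\le Cl^{-1/2}\|A\|.
\end{aligned}\tag{5}$$

We also need an identity obtained by expanding $H_r^2=(H(l)-H_d)^2$. For any $x$ commuting with $H_d$ and $H_r$,
$$\eta=H_r^2-(H_d-x)^2+2(H_d-x)(H(l)-x)-(H(l)-x)^2.\tag{6}$$

## 3. Modified similarity renormalization of light-front QED

### I. Idea

**Choice of regulators**

1. Electrons and positrons have mass $m$. The photon has mass $\mu$, with $0<\mu<2m$.
2. Momenta $p=(p^+,p_\perp)$ range over a bounded open box $O$ whose closure lies in $p^+>0$. We choose units with total $P^+<1$ and omit the decoupled vacuum. Positivity of $p^+$ then bounds $N$ by some $N_{\max}$, which may be arbitrarily large. There is no further truncation.
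3. Each leg of a vertex carries a smooth form factor supported in a compact set $O_0\subset O$. Instantaneous lines are cut off smoothly near $k^+=0$.

With $g$ the charge, the Hamiltonian is
$$H=H_0+\sigma(g)+gV_1+g^2V_2 .$$
Here $H_0$ is the sum of the free energies $\omega=(p_\perp^2+\text{mass}^2)/p^+$, and $\sigma$ is a momentum-dependent one-body counterterm. The operators $V_1$ and $V_2$ are the normal-ordered three-point and instantaneous four-point vertices. We use only that they are Hermitian, conserve momentum and electric charge, and have smooth kernels.

**Theorem 1.** *For every choice of regulators there are $g_0>0$, $C$ and a counterterm $\sigma(g)=g^2\sigma_2+\dots$ with the following properties. The counterterm is analytic for $|g|<g_0$, is Hermitian for real $g$, and keeps the masses at $m$ and $\mu$.*

*(a) For real $|g|<g_0$ there is an operator $H^{\rm eff}$ commuting with $N$ such that*
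$$\|H(l)-H^{\rm eff}\|\le Cl^{-1/2}.$$

*(b) For $0\le l\le\infty$ we have $H(l)=\sum_ng^nH^{(n)}(l)$ with $\|H^{(n)}(l)\|\le Cg_0^{-n}$. In particular, in operator norm,*
$$H^{\rm eff}=H_0+g^2\big(\sigma_2+(V_2)_d+V^{\rm gen}\big)+O(g^4).$$
*Between free states of equal particle number, with $\Delta_{ik}=E_i-E_k$,*
$$V^{\rm gen}_{ij}=\sum_k\frac{\Delta_{ik}+\Delta_{jk}}{\Delta_{ik}^2+\Delta_{jk}^2}\,(V_1)_{ik}(V_1)_{kj}.$$

*(c) Fix the total electric charge and a compact interval $I$ of squared invariant masses that meets the free spectrum of the $n$-particle sector only. Let $\Pi=1_I(P^+H-P_\perp^2)$. For small real $g$, depending on $I$, the operator $U(l)\Pi$ converges exponentially in norm. The limit maps $\operatorname{ran}\Pi$ isometrically into the $n$-particle sector and intertwines $H$ with $H^{\rm eff}$.*

*(d) Suppose that a $2\to3$ tree amplitude is nonzero at an on-shell point where the two incoming velocities $\nabla\omega$ differ. Then there is $c_1>0$ such that, for small real $g$,*
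$$\liminf_{l\to\infty}\sqrt l\,\|H_r(l)\|\ge c_1|g|^3 .$$

**Program.** We split $z$ into a part describing the clouds of separate particles and a remainder. The first decays exponentially because the particles are stable. The second is controlled by (5) because collisions are integrable in time.

### II. Technique

Constants $C$ may depend on the regulators, but not on $l$ or $g$. On a kernel, $\Delta$ denotes outgoing minus incoming free energy.

**Cluster kernels**

A *type* $\tau$ is a partition of the legs of a kernel into clusters, each having at least one incoming and one outgoing leg. Consider operators whose (anti)symmetrized kernels between Fock sectors have the form
$$\sum_\tau k_\tau\prod_{\text{clusters of }\tau}\delta^3(P_{\rm out}-P_{\rm in}).$$
We require that each cluster conserves electric charge, and that $k_\tau$ is smooth with bounded derivatives on the surface fixed by the delta functions. We also require $k_\tau$ to vanish if a leg of a cluster with more than two legs lies outside $O_0$.

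Let $\|Z\|_{(j)}$ be the sum of the operator norms of these terms and of the terms obtained by differentiating $k_\tau$ up to $j$ times along the surface. The norms are taken on unsymmetrized spaces. Let $\mathcal U$ be the completion for $j=8$.

**Lemma 1.** *For $j\le8$,*
$$\|Z_1Z_2\|_{(j)}\le C\sum_{i=0}^j\|Z_1\|_{(i)}\|Z_2\|_{(j-i)},\qquad \|Z\|\le\|Z\|_{(0)}\le C\|Z\|.$$

*Proof.* In a product, clusters joined by internal lines merge. Loop momenta are cut off smoothly by the support condition, so the product has the same form. A derivative along the new surface can be routed through internal lines, and it then becomes a sum of derivatives along the surfaces of the factors. Leibniz's rule gives the first bound.

For the last bound, fix a type $\tau$. Translate all legs in each of its clusters by $sa$, using a different vector $a$ for each cluster. This multiplies the kernel by unitaries on both sides. Terms whose type refines $\tau$ are unchanged. Every other term acquires a nonconstant linear phase, and tends weakly to zero as $s\to\infty$ by the Riemann–Lebesgue lemma. So the sum of the terms refining $\tau$ has norm at most $\|Z\|$. Induction over the finitely many types bounds each term. ∎

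Split $\mathcal U=\mathcal U_0\oplus\mathcal U_+\oplus\mathcal U_s$ by type:

- In $\mathcal U_0$ all clusters are $1\to1$. These operators commute with $H_0$.
- In $\mathcal U_+$ every cluster has one incoming leg, and some cluster has several outgoing legs.
- In $\mathcal U_s$ some cluster has at least two incoming legs. This is a left ideal.

Since $0<\mu<2m$, the products of any charge-conserving process $1\to k$, $k\ge2$, have a total mass larger than that of the initial particle. Hence there is $\kappa>0$ with
$$\Delta\ge\kappa\quad\text{on }\mathcal U_+.\tag{7}$$

**Clothing**

Call a normal-ordered monomial *connected* if its kernel is a single cluster with all legs supported in $O_0$. Sums of such monomials, normed by their kernels as above, form a Banach Lie algebra $\mathfrak g\subset\mathcal U$. Indeed, uncontracted terms cancel in a commutator, and monomials with more than $N_{\max}$ legs on one side vanish. The next lemma is a convergent form of the clothing transformation of [10].

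**Lemma 2.** *For small complex $g$ there are analytic $X=O(g)$ and $\sigma,W=O(g^2)$ in $\mathfrak g$ such that*
$$D:=e^XHe^{-X}=H_0+W.$$
*Every monomial of $W$ has at least two incoming and two outgoing legs. For real $g$, $X^*=-X$ and $\sigma^*=\sigma$. Also, $\sigma$ is even in $g$.*

*Proof.* Take $X$ in the span of the monomials $1\to k$ and $k\to1$ with $k\ge2$, and take $\sigma$ among the monomials $1\to1$. Require these same components of $e^{\operatorname{ad}X}H-H_0$ to vanish. At the origin, the derivative of this equation is $(X,\sigma)\mapsto-\Delta X+\sigma$, which is invertible by (7). The analytic implicit function theorem gives a unique small solution. Uniqueness, applied to the adjoint and to conjugation by $(-1)^N$, gives the symmetries. ∎

From now on we use Section 2 with $u_0=e^{-X}$. The properties of $W$ imply
$$\delta(\mathcal U_0\oplus\mathcal U_s)\subset\mathcal U_s.\tag{8}$$

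**Collisions**

**Lemma 3.** *For small $|g|$ and all real $t$, $\|e^{-itD}-e^{-itH_0}\|\le C|g|^2$. Moreover,*
$$|Z|_2\le C\|Z\|_{(8)}\quad(Z\in\mathcal U_s),\qquad |\delta T_lZ|_2\le Cl^{-1/4}\|Z\|_{(8)}\quad(Z\in\mathcal U_0\oplus\mathcal U_s).$$

*Proof.* The first part adapts the method of Iorio and O'Carroll [11]. Extend wave functions by zero to $\mathbb R^{3n}$. Choose a real $\chi\in C_c^\infty(O)$ equal to 1 on $O_0$, let $x_i=i\nabla_{p_i}$, and put
$$\rho_{ij}=(1+|x_i-x_j|^2)^{-2}\chi(p_i)\chi(p_j).$$
Let $\rho$ be the column of these operators over all pairs and sectors.

If $i,j$ are incoming legs of one cluster, $x_i-x_j$ acts as a derivative along the surface. So every $Z\in\mathcal U_s$ equals $B\rho$ with $\|B\|\le C\|Z\|_{(8)}$. Using the outgoing legs as well gives $W=\rho^*B_W\rho$ with $\|B_W\|\le C|g|^2$.

We claim that
$$\int|\langle\phi,\rho e^{-itH_0}\rho^*\psi\rangle|\,dt\le C\|\phi\|\,\|\psi\|.\tag{9}$$
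Symmetrization only relabels pairs, and the restriction $P^+<1$ commutes with every factor. The Hessian of $\omega$ is positive definite, since its quadratic form is
$$(a,b)\mapsto\frac2{p^+}\Big(\Big|b-\frac{a\,p_\perp}{p^+}\Big|^2+\frac{\text{mass}^2\,a^2}{(p^+)^2}\Big).$$
By stationary phase, the position kernel of a cutoff one-particle propagator is therefore bounded by $C(1+|t|)^{-3/2}$. The same holds for the relative motion of a pair at fixed total momentum. There are three cases.

1. *Equal pairs.* The weights are square integrable, so a Hilbert–Schmidt estimate in the relative coordinate bounds the operator norm by $C(1+|t|)^{-3/2}$. By the $TT^*$ argument, this also gives $\int\|\rho_{ij}e^{-it(\omega_i+\omega_j)}\psi\|^2dt\le C\|\psi\|^2$.
2. *Pairs $ij$ and $jk$.* Commute the propagator of $k$ to the far left and that of $i$ to the far right. At fixed $x_i,x_k$, the same Hilbert–Schmidt estimate applies to particle $j$.
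3. *Disjoint pairs.* The factors belonging to the two pairs commute. Let one act on $\phi$ and the other on $\psi$, then use Cauchy–Schwarz and case 1.

This proves (9). By Plancherel's theorem, retarded convolution with $\rho e^{-itH_0}\rho^*$ is then bounded on $L^2(dt)$. On any finite interval starting at zero, Duhamel's formula for $f(t)=\rho e^{-itD}\psi$ gives
$$\|f\|_{L^2}\le C\|\psi\|+C|g|^2\|f\|_{L^2}.$$
Hence $|\rho|_2\le C$, and the same holds with $D^*$ in place of $D$. Duhamel's formula and Cauchy–Schwarz now give the first assertion. The factorization $Z=B\rho$ gives the second.

For $Z\in\mathcal U_s$, the last assertion follows from $|\delta T_lZ|_2\le C\min(1,l^{-1/2})|Z|_2$. For $Z\in\mathcal U_0$ we have $\delta Z=i[W,Z]=\rho^*B\rho$ with $\|B\|\le C\|Z\|_{(8)}$. The bound for $D^*$ gives, by duality,
$$\|(T_l\delta Z)e^{-itD}\psi\|^2\le C\|B\|^2\int h_l(s)^2\,\|\rho e^{-i(t+s)D}\psi\|^2ds .$$
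Integrate over $t$ and use $\int h_l^2=Cl^{-1/2}$. ∎

By (4) and (5), every $Z\in\mathcal U_0\oplus\mathcal U_s$ satisfies
$$|\delta T_lZ|_q\le Cl^{-1/2+\nu}\,\|Z\|^{1-2/q}\,\|Z\|_{(8)}^{2/q}.\tag{10}$$
Lemma 3 also gives $\|e^{itD}\zeta e^{-itD}-\zeta\|\le C|g|^2$. Therefore
$$\|T_l\zeta-\zeta\|+\sqrt l\,\|\delta T_l\zeta\|\le C|g|^2,\tag{11}$$
and (10) holds for $Z=\zeta$ with $|g|^2$ in place of $\|Z\|$.

**Proof of (a) and (b)**

The ODE (2) has a local solution in $\mathcal U$, with $z(0)=\zeta+O(g)$. Let $|g|\le\beta\le1$, and assume that on $[0,l_*]$
$$\|z-\zeta\|\le\beta,\qquad \sqrt l\,\|\delta z\|\le\beta.\tag{12}$$
Since $\delta$ is bounded, $\|\delta z\|\le C\beta(1+l)^{-1/2}$. The same bound holds for $\|r\|$, and for the map $\mathcal B$ in both $\|\cdot\|$ and $|\cdot|_q$. We now improve (12).

*Step 1: a crude bound.* Lemma 1 and (2) give $\|z\|_{(0)}\le C$ and
$$\|z'\|_{(j)}\le C\|z\|_{(j)}+C(1+\|z\|_{(j-1)})^3.$$
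By induction on $j$, $\|z(l)\|_{(8)}\le Ce^{Cl}$, with $C$ independent of $\beta$.

*Step 2: the clouds.* Let $\pi_+$ be the projection onto $\mathcal U_+$, and put $c=\pi_+z$ and $y=z-c$. By (8) and the ideal property, $\delta^2y+\mathcal B(\delta y)\in\mathcal U_s$. Equation (3) therefore splits into
$$c'=\pi_+\big(\delta^2c+\mathcal B(\delta c)\big),\qquad y'=\delta^2y+\mathcal B(\delta y)+R,$$
where $R=(1-\pi_+)(\delta^2c+\mathcal B(\delta c))$.

By Lemma 1, the first equation reads $c'=-\Delta^2c+O(\beta\|c\|_{(0)})$. On each type in $\mathcal U_+$, the quantity $\Delta$ is a function of the outgoing variables alone. So $e^{-l\Delta^2}$ acts as a left multiplication of norm at most $e^{-\kappa^2l}$. For small $\beta$, Gronwall's inequality gives
$$\|c(l)\|+\|R(l)\|\le C|g|e^{-\kappa^2l/2}.\tag{13}$$
Step 1 gives $\|R\|_{(8)}\le Ce^{Cl}$. We can thus fix $q\ge4$, independently of $\beta$ and $g$, so large that
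$$\|R\|^{1-2/q}\|R\|_{(8)}^{2/q}\le C|g|^{1/2}e^{-\kappa^2l/8}.\tag{14}$$

*Step 3: the collisions.* We use scale-invariant norms, as in Kato's treatment of the Navier–Stokes equations [12]. Duhamel's formula is
$$y(l)=T_ly(0)+\int_0^lT_{l-s}\big(\mathcal B(\delta y)+R\big)(s)\,ds.\tag{15}$$
Let $M=\sup_{s\le l_*}s^{1/2-\nu}|\delta y(s)|_q$. It is finite by (8), Lemma 3 and Step 1, and
$$|\mathcal B(\delta y)(s)|_q\le C\beta Ms^{-1+\nu}.$$
Apply $\delta$ to (15) and use (5), (10), (11) and (14). Since $\int_0^l(l-s)^{-1/2}s^{-1+\nu}ds=Cl^{-1/2+\nu}$, we obtain
$$M\le C|g|^{1/2}+C\beta M.$$
For small $\beta$ this gives $M\le C|g|^{1/2}$.

Now estimate (15) in operator norm, using (5), (11) and (13). The integrals that occur are
$$\int_0^l(l-s)^{-\nu}s^{-1+\nu}ds=C,\qquad\int_0^l(l-s)^{-1/2-\nu}s^{-1+\nu}ds=Cl^{-1/2}.$$
Adding $c$ back, we find
$$\|z-\zeta\|+\sqrt l\,\|\delta z\|\le C|g|^{1/2}.$$
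Fix a small $\beta$, and then choose $g_0$ so that the right side is below $\beta/2$. By continuity and Step 1, the solution exists and obeys (12) for all $l$.

*Step 4: the limit.* Restarting (3) at $l/2$ gives
$$\delta^2z(l)=\delta T_{l/2}\,\delta z(l/2)+\int_{l/2}^l\delta T_{l-s}\,\delta\mathcal B(\delta z)\,ds .$$
Here $\|\delta\mathcal B(\delta z)\|\le C(\|\delta z\|\|\delta^2z\|+\|\delta z\|^3)$. On any bounded interval, $M_2=\sup l\|\delta^2z\|$ thus satisfies $M_2\le C\beta+C\beta M_2$. Hence
$$\|r\|\le C\beta(1+l)^{-1/2},\qquad\|[D,r]\|\le C\beta(1+l)^{-1}.\tag{16}$$
In the original frame,
$$H_r=uru^{-1},\qquad H_d'=\big(u[[D,r],r]u^{-1}\big)_d .$$
For real $g$ the operator $u$ is unitary, so $\|H_r\|\le C(1+l)^{-1/2}$ and $\|H_d'\|\le C(1+l)^{-3/2}$. This proves (a).

For complex $g$, equations (2) and (16) give $\|u^{\pm1}\|\le C(1+l)^{C\beta}$, and we may assume $C\beta\le1/8$. The analytic functions $g\mapsto H(l)$ are then uniformly bounded and converge uniformly on $|g|<g_0$. Cauchy's estimates give the bounds in (b).

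Conjugation by $(-1)^N$ changes $g$ to $-g$ and fixes $H^{\rm eff}$, so $H^{\rm eff}$ is even in $g$. Finally, $H^{(1)}(l)=e^{-l\Delta^2}V_1$, and integrating $[\eta^{(1)},H^{(1)}]_d$ over $l$ gives $V^{\rm gen}$. ∎

**Proof of (c)**

Let $d>0$ be the distance from $I$ to the free spectra of the other sectors. By subdividing $I$, we may assume that it has a small length $b$. Pick $s\in I$ and put $x=(s+P_\perp^2)/P^+$. Then $\|(H-x)\Pi\|\le Cb$, and $|H_0-x|\ge d$ on the other sectors.

Let $P_n$ project on the $n$-particle sector, and let $\Phi=(1-P_n)U\Pi$. Since
$$H_rP_nU\Pi=\Phi H-(1-P_n)H(l)\Phi,$$
we have $\|H_rU\Pi\|\le C\|\Phi\|$. Part (b) gives $\|H(l)-H_0\|\le C|g|$. Identity (6) therefore yields
$$\Phi'=-(H_0-x)^2\Phi+O\big((b+|g|)\|\Phi\|\big).$$
For small $b$ and $g$, it follows that $\|\Phi\|\le e^{-d^2l/2}$. Then $U'\Pi=H(l)H_rU\Pi-H_rU\Pi H$ also decays exponentially. Passing to the limit in $H(l)U\Pi=U\Pi H$ completes the proof. ∎

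**Proof of (d)**

Since $W=O(g^2)$, the $2\to3$ tree amplitude is the on-shell kernel of its third-order coefficient $W_3$.

Write $u=\exp\sum g^nY_n(l)$ as a formal series. By the Magnus expansion, the $Y_n$ are connected and have smooth kernels. Call a term *negligible* if its kernel decays exponentially in $l$, uniformly in the momenta.

At orders $g$ and $g^2$, a connected number-changing term has a single leg on one side. By (7), $H_r^{(1)}$ and $H_r^{(2)}$ are negligible. So is $Y_1$, because $[Y_1,H_0]=H_r^{(1)}$, and $Y_2$ stays bounded.

Expanding $H(l)=uDu^{-1}$ and $u'=\eta u$ now gives, up to negligible terms,
$$H_r^{(3)}=v:=(W_3+[Y_3,H_0])_r,\qquad Y_3'=\Delta v.$$
Thus $v'=-\Delta^2v+\Delta f$ with $f$ negligible, and $v=W_3$ where $\Delta=0$.

Near the given point $\nabla\Delta\ne0$, so $\Delta$ can serve as a coordinate. For smooth two- and three-particle wave packets $\psi,\phi$ supported there,
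$$\sqrt l\,\langle\phi,v(l)\psi\rangle\longrightarrow\sqrt\pi\int\bar\phi\,W_3\,\psi\;\delta_{\rm Dirac}(\Delta).$$
The contribution of $f$ vanishes in the limit because $\int|\Delta|e^{-l\Delta^2}d\Delta=1/l$. We can choose the packets so that the limit is nonzero.

The first two Taylor coefficients of $r$ are negligible, and the third equals $v$ up to negligible terms. By (16) and Cauchy's estimates, the higher orders sum to $O(g^4l^{-1/2})$. Since $\|H_r\|=\|r\|$ for real $g$, part (d) follows. ∎

## 4. Bound states

### I. Motivation

With a massive photon, the coupling in Theorem 1 is too weak to bind. We therefore give a second result with no smallness assumption.

Let $H$ be any bounded self-adjoint operator, $P$ an orthogonal projection and $Q=1-P$. Run (1) with $H_d=PH(l)P+QH(l)Q$. On the space $|e\bar e\rangle\oplus|e\bar e\gamma\rangle$ this is exactly MSR. On a larger space it treats all higher sectors as one block.

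Let $E_Q$ be the bottom of the spectrum of $QHQ$ on $\operatorname{ran}Q$, and let $\varepsilon=\|QHP\|>0$. Let $L\ge2\varepsilon$ be the length of the smallest interval $\mathcal I$ containing the spectrum of $H$. The block $PHP$ is arbitrary, and its spectrum may overlap that of $QHQ$.

**Theorem 2.** *There is an absolute constant $K$ such that, with*
$$E_*=E_Q-K\varepsilon\sqrt{\ln(L/\varepsilon)},$$
*all $E<E_*$ and $l\ge2/\varepsilon^2$ satisfy*
$$\|QU(l)\,1(H\le E)\|\le(L^2l)^{-1}e^{-(E_*-E)^2l/2}.\tag{17}$$
*The operator $U(l)1(H\le E)$ converges in norm. If $E_j<E_*$ is the $j$-th min–max level of $H$, and $E_j(l)$ is that of the truncated block $PH(l)P$, then*
$$0\le E_j(l)-E_j\le Le^{-(E_*-E_j)^2l}.\tag{18}$$

### II. Technique

Put $A=PH(l)P$, $F=QH(l)Q$, $B=QH(l)P$, $S=BB^*$ and $Y=FB-BA$. Write $w(x,l)=\|QU(l)1(H\le x)\|$. It vanishes for $x$ below $\mathcal I$, so we only consider $x\in\mathcal I$.

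*Step 1: the start of the flow.* Equation (1) gives $B'=YA-FY$ and $F'=YB^*+BY^*$. Consequently,
$$S'+[F,[F,S]]=-2YY^*\le0 .$$
For $Z=F-S/\varepsilon$, completing the square gives
$$Z'+[F,[F,Z]]=YB^*+BY^*+\tfrac2\varepsilon YY^*\ge-\tfrac\varepsilon2S .$$
The evolution generated by $-[F,[F,\cdot\,]]$ is a limit of products of averages over unitary conjugations. It therefore preserves positivity and the identity. Hence $S\le\varepsilon^2$ for all $l$, and
$$F\ge Z\ge E_Q-2\varepsilon\qquad\text{for } l\le l_1:=2/\varepsilon^2.\tag{19}$$

*Step 2: reduction to a single energy.* Let $G_x(l,s)$ be the propagator on $\operatorname{ran}Q$ of
$$\phi'=\big(S-(F-x)^2\big)\phi.\tag{20}$$
Identity (6) gives $QU(l)=\int G_x(l,s)\,QU(s)\,d1(H\le x)$. We also have
$$\partial_xG_x(l,s)=2\int_s^lG_x(l,t)(F(t)-x)G_x(t,s)\,dt.$$
Suppose that $\|G_{x'}(t,t')\|\le\Gamma e^{-b(t-t')}$ for all $x'\le x$ and $s\le t'\le t\le l$, with $\Gamma\ge1$. Integration by parts in the spectral variable then gives
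$$w(x,l)\le\Gamma^2\big(1+2L^2(l-s)\big)e^{-b(l-s)}w(x,s).\tag{21}$$

Put $l_k=2^k/\varepsilon^2$, $\Lambda_k=L^2l_k\ge8$ and $x_0=E_Q-3\varepsilon$. For $x\le x_0$ and $l\le l_1$, Step 1 gives $(F-x)^2-S\ge(x_0-x)^2$. So (21) yields
$$w(x,l_1)\le3\Lambda_1e^{-(x_0-x)^2l_1}.\tag{22}$$

*Step 3: a Lyapunov function.* Suppose that, for some energy $x_k$, we have $w(x_k,\cdot)\le1/\Lambda_k$ on $[l_k,l]$, where $l\le2l_k$. For $x\le x_k$ set
$$a=\min(x,\;x_k-L/\Lambda_k),\qquad\gamma=x_k-a,\qquad H_a=H(l)-a.$$
Then $\gamma\ge L/\Lambda_k$, $\;0\le x-a\le L/\Lambda_k$ and $\|H_a\|\le2L$.

With $\Pi=1(H(l)\le x_k)$ we have $\|\Pi Q\|\le1/\Lambda_k$ and $H_a\ge\gamma-L\Pi$. In particular, $F-a\ge\gamma/2$. For a solution $\phi$ of (20), the quantity $\mathcal E=\langle\phi,H_a\phi\rangle$ therefore satisfies
$$\frac{L}{2\Lambda_k}\|\phi\|^2\le\mathcal E\le2L\|\phi\|^2 .\tag{23}$$

Let $J=Q-P$ and $\xi=JH_a\phi$. The identity $H_r^2-(H_d-a)^2=\eta-JH_aJH_a$, together with $H_a'=[\eta,H_a]$, gives
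$$\mathcal E'=-2\langle\xi,H_a\xi\rangle+4(x-a)\|(F-a)\phi\|^2-2(x-a)^2\mathcal E.$$
Since $\Pi\xi=2\Pi QH_a\phi-H_a\Pi Q\phi$, we have $\|\Pi\xi\|\le6L\|\phi\|/\Lambda_k$. Moreover,
$$\|\xi\|^2\ge\|(F-a)\phi\|^2,\qquad \tfrac\gamma2\,\mathcal E\le\|(F-a)\phi\|^2\le2L\mathcal E.$$
These bounds and (23) give $\mathcal E'\le(-\gamma^2+152/l_k)\,\mathcal E$. Because $\gamma\ge x_k-x$, it follows that
$$\|G_x(t,t')\|^2\le4e^{152}\Lambda_k\,e^{-(x_k-x)^2(t-t')}.$$
With $K_1=12e^{152}$, equation (21) becomes
$$w(x,l)\le K_1\Lambda_k^2\,e^{-(x_k-x)^2(l-l_k)/2}\,w(x,l_k).\tag{24}$$

*Step 4: induction over scales.* Define $x_{k+1}=x_k-d_k$, where
$$d_0^2=\frac{\ln(6K_1\Lambda_1^4)}{l_1},\qquad d_k^2=\frac{\ln(8K_1\Lambda_k^2)}{l_k}\quad(k\ge1).$$
We claim that, for $k\ge1$ and $x\le x_k$,
$$w(x,l_k)\le(2K_1\Lambda_k^3)^{-1}e^{-(x_k-x)^2l_k/2}.\tag{25}$$
For $k=1$ this follows from (22). Given (25), inequality (24) yields
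$$w(x,l)\le(2\Lambda_k)^{-1}e^{-(x_k-x)^2l/2}\tag{26}$$
for as long as $w(x_k,\cdot)\le1/\Lambda_k$. This improves the assumption, so by continuity (26) holds on all of $[l_k,2l_k]$.

For $x\le x_{k+1}$ we have $(x_k-x)^2\ge d_k^2+(x_{k+1}-x)^2$. So (26) at $l=2l_k$ gives (25) for $k+1$.

Finally, $3\varepsilon+\sum_kd_k\le K\varepsilon\sqrt{\ln(L/\varepsilon)}$ for an absolute constant $K$. Thus every $x_k\ge E_*$, and (26) proves (17).

*Step 5: states and levels.* Now put $\Pi=1(H(l)\le E)$ and $w=w(E,l)$. From $H_r=QH(l)+H(l)Q-2QH(l)Q$ we get $\|H_r\Pi\|\le CLw$, and hence $\|\eta\Pi\|\le CL^2w$. This is integrable in $l$, so $U1(H\le E)$ converges.

For a unit vector $\psi\in\operatorname{ran}\Pi$, the positive part $(H(l)-E)_+$ annihilates $\psi$. Therefore
$$\langle P\psi,(H(l)-E)P\psi\rangle\le\langle Q\psi,(H(l)-E)_+Q\psi\rangle\le Lw^2,$$
while $\|P\psi\|^2\ge1-w^2$. For $E_j<E<E_*$, the min–max principle gives
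$$E_j\le E_j(l)\le E+\frac{Lw^2}{1-w^2}.$$
Letting $E\downarrow E_j$ and using (17) proves (18). ∎

## 5. Advantages and limits

**I. Compared to perturbative MSR [1,2]**

1. For the Gaussian similarity function, the second-order interaction of [1] is the first term of a norm-convergent series. The remainder is $O(g^4)$ on every sector, and the same one-body counterterm serves in all of them.
2. In windows where only one sector is open, $H^{\rm eff}$ reproduces the states and dynamics of $H$ exactly, by Theorem 1(c).
3. The on-shell remainder, set aside in [1] as physically irrelevant, equals the production amplitude at third order. It is what limits the rate to $l^{-1/2}$. A number-conserving $H^{\rm eff}$ cannot describe that production.
4. The truncation error (18) depends on the distance to $E_*$ and not on the level spacing. For two blocks, the flow can thus be continued below the binding scale, as [1] proposed.

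**II. Compared to earlier convergence results [3–8]**

1. No trace, discrete spectrum or quadratic structure is needed.
2. The generator is the full running commutator $[H_d,H_r]$, and the spectra of the blocks may overlap.
3. To our knowledge, Theorem 1 is the first convergence proof for this flow in an interacting, translation-invariant field theory.

**III. What is not proved**

1. The radius $g_0$ depends on the cutoffs and on $\mu$. We do not remove them.
2. Theorem 2 concerns two blocks and levels below $E_*$. We do not claim that positronium with a massless photon lies in that range.
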